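\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\vol{{\rm vol}}
\def\ep{\varepsilon}

\begin{document}

\title{A slicing theorem and entropy bounds for Lorentzian distributions on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentzian distributions on $\Z^d$ form a class which is closed under
convolution and reduces to the discrete log-concave laws when $d=1$.
Their entropy and the probability of their mean are shown to be determined
by $\det(I+\Sigma)$, where $\Sigma$ is the covariance matrix, with an error $O(d)$ on
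the logarithmic scale. This holds for all values of the variances when the
coordinates are uncorrelated, and also under a much weaker condition.
For the entropy, the error $O(d^2)$ is obtained without any condition.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X$ be a random vector in $\Z^d$ with probability function $f$, mean $b$ and
covariance matrix $\Sigma$, and write $\sigma_i^2=\Var(X_i)$. Two basic measures of
its concentration are
$$
M(X)=\max_x f(x),\qquad H(X)=-\sum_x f(x)\log f(x).
$$
Adding to $X$ a uniform point of the unit cube and comparing with the normal law,
one always has
\begin{equation}\label{up}
-\log M(X)\le H(X)\le \frac12\log\det\Big(2\pi e\,\Big(\frac1{12}I+\Sigma\Big)\Big).
\end{equation}
This paper is about bounds in the opposite direction. For $d=1$ and log-concave $f$,
Bobkov, Marsiglietti and Melbourne \cite{BMM} proved that
$M(X)\le 2/\sqrt{1+4\Var(X)}$ and deduced entropy power inequalities; the sharp
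form is due to Aravinda \cite{A}. For log-concave densities on $\R^d$, the opposite
bound with a loss of order $d$ is Bourgain's slicing problem (cf. \cite{BM}).
It was solved by Klartag and Lehec \cite{KL}, following work of Guan \cite{Gu}.

On $\Z^d$ one first has to choose a notion of log-concavity. Fradelizi, Gavalakis and
Rapaport \cite{FGR} consider restrictions of log-concave functions to the lattice.
They bound $M(X)$ when the extension is almost isotropic and $\det\Sigma$ is large
enough in terms of $d$. That class is not closed under convolution. For $d\ge3$ it
also contains the uniform laws on the vertices of empty lattice simplices of arbitrary volume,
so it admits no bound valid for all $\Sigma$.

We use a class coming from the theory of Br\"and\'en and Huh \cite{BH}.
Put $e_0=0$. A non-zero function $f:\Z^d\to[0,\infty)$ with finite support is called
{\it Lorentzian} if the points $(-x_1-\dots-x_d,\,x)$ with $f(x)>0$ form an M-convex set
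and, for every $x\in\Z^d$, the matrix $(f(x+e_i+e_j))_{i,j=0}^d$ has at most one
positive eigenvalue. When $f(x)>0$, the latter means that
\begin{equation}\label{lor}
\big(f(x+e_i)f(x+e_j)-f(x)f(x+e_i+e_j)\big)_{i,j=1}^d\succeq0 .
\end{equation}
For $d=1$ this is the usual discrete log-concavity. The class is closed under
convolution. It contains the strongly Rayleigh laws, the uniform laws on integer
polymatroids, and the weight distributions given by Kostka numbers
(cf. \cite{BH}, \cite{HMMS}). Throughout, $C$ and $c$ denote positive absolute
constants which may change from line to line.

\begin{theorem}\label{T1}
Let $X$ have a Lorentzian distribution on $\Z^d$, and suppose that
\begin{equation}\label{hyp}
I+\Sigma\succeq\diag\big(\sigma_1^{1+\ep},\dots,\sigma_d^{1+\ep}\big)
\end{equation}
for some $\ep\in(0,1]$. Then
$$
\Big|\,H(X)-\frac12\log\det(I+\Sigma)\Big|\le \frac{Cd}{\ep}.
$$
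If $b\in\Z^d$, then also
$$
\Big|\log\P\{X=b\}+\frac12\log\det(I+\Sigma)\Big|\le \frac{Cd}{\ep}.
$$
In particular, both bounds hold with error $Cd$ whenever the coordinates of $X$ are
uncorrelated.
\end{theorem}

The variances need not be large or comparable to each other. Product measures show that
the order $d$ is optimal. Every log-concave density on $\R^d$ is a scaling limit of
Lorentzian laws, so Theorem \ref{T1} contains the slicing theorem, which is one of the
ingredients of its proof. Two further bounds need no condition on $\Sigma$.

\begin{theorem}\label{T2}
If $X$ has a Lorentzian distribution and $b\in\Z^d$, then
$$
\P\{X=b\}\ge c^d\det\big(I+\Sigma+\diag(\sigma_1,\dots,\sigma_d)\big)^{-1/2}.
$$
\end{theorem}

\begin{theorem}\label{T3}
If $X$ has a Lorentzian distribution, then
$$
H(X)\ge\frac12\log\det(I+\Sigma)-Cd^2 .
$$
\end{theorem}

Theorem \ref{T2} refines the capacity bound of Br\"and\'en, Leake and Pak \cite{BLP} for
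the coefficients of Lorentzian polynomials, and Theorem \ref{T1} gives a matching upper bound.
The probability of the mean cannot be replaced by $M(X)$ for general $\Sigma$:
the product $M(X)\sqrt{\det(I+\Sigma)}$ is unbounded already for $d=2$.
Two questions remain open here. We do not know whether $d^2$ may be replaced by $d$ in
Theorem \ref{T3}, nor whether $M(X)\le C^d\det(I+\Sigma)^{-1/2}$ in the uncorrelated case.

As on the line, bounds of this kind yield inequalities for the entropy power
$N(X)=e^{2H(X)/d}$ of a sum $S_n=X^{(1)}+\dots+X^{(n)}$ of independent summands.

\begin{corollary}\label{C4}
Let each $X^{(k)}$ be Lorentzian with a diagonal covariance matrix $\Sigma_k$.
If $\Sigma_k\succeq\sigma^2I$ for all $k$, then
$$
N(S_n)\ge\frac{c\,\sigma^2}{1+\sigma^2}\sum_{k=1}^nN(X^{(k)}).
$$
If the $\Sigma_k$ are multiples of one matrix, then $N(S_n)\le C\sum_kN(X^{(k)})$.
For non-diagonal $\Sigma_k$, the same holds with constants depending on $d$ only.
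\end{corollary}

Sections 2--3 collect known facts, discrete and continuous. A Brascamp--Lieb
inequality on the lattice is derived in Section 4 and leads to Theorem \ref{T2} in Section 5.
In Sections 6--7 we bound the density of $X$ after adding a noise of variance about
$\sigma_i$ to the $i$-th coordinate. This noise is removed in Section 8 by a convexity argument,
which gives Theorem \ref{T1}. Theorem \ref{T3} and Corollary \ref{C4} are proved in Section 9.
The examples mentioned above are in Section 10.

\section{{\bf Lorentzian Distributions}}

Translate $f$ so that it is supported in $\Z_+^d$. Our definition then says that, for large $n$,
the polynomial
\begin{equation}\label{poly}
\sum_x f(x)\,\frac{z_0^{\,n-|x|}}{(n-|x|)!}\,\frac{z^x}{x!},\qquad |x|=x_1+\dots+x_d,
\end{equation}
is Lorentzian in the sense of \cite{BH}. In the terminology of \cite{BLP}, the values of $f$ are
the coefficients of a denormalized Lorentzian polynomial.

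\begin{proposition}[\cite{BH}, Corollary 3.8 and Theorem 2.30; \cite{BLP}, Section 4]\label{P21}
The convolution of two Lorentzian functions is Lorentzian. Fixing one coordinate of a Lorentzian
function, or summing over it, gives a Lorentzian function or zero. The polynomial
\eqref{poly} is log-concave on the positive orthant.
\end{proposition}

The class is also preserved by multiplication by $w(x_i)$, where $w$ is a log-concave sequence
without internal zeros, as long as the product is non-zero. To see this, convolve $f(x)1_{\{u=0\}}$ with the Lorentzian
function $w(u)1_{\{x=-ue_i\}}$ on $\Z^{d+1}$ (with $w$ restricted to the range of $x_i$) and fix $x_i=0$.
In particular, exponential tilts and restrictions to boxes are allowed.

\begin{lemma}\label{L22}
If $g>0$ satisfies \eqref{lor} at all points of a box, then its restriction to this box is Lorentzian.
\end{lemma}

\begin{proof}
For $x$ in the box, the restriction changes $(g(x+e_i+e_j))$ by setting some rows and the
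corresponding columns to zero and by lowering some diagonal entries. Neither operation increases the number
of positive eigenvalues. For $x$ outside the box, all non-zero entries lie in one row and the corresponding column,
so the quadratic form vanishes on a hyperplane.
\end{proof}

Let $\pi(k;z)=e^{-z}z^k/k!$ for integers $k\ge0$, and $\pi(k;z)=0$ for $k<0$. The next
statement is our link with continuous measures.

\begin{lemma}\label{L23}
Let $f$ be a Lorentzian probability function and $\ell\in\Z^d$. Then
$$
F_\ell(z)=\sum_x f(x)\prod_{i=1}^d\pi(x_i-\ell_i;z_i),\qquad z\in\R_+^d,
$$
is log-concave, with integral $\P\{X\ge\ell\}$. If $X\ge\ell$ a.s., it is the density of a
random vector $Z$ with
$$
\E(Z_i\,|\,X)=X_i-\ell_i+1,\qquad \Cov(Z\,|\,X)=\diag(X_i-\ell_i+1).
$$
\end{lemma}

\begin{proof}
Restrict $f$ to $\{x\ge\ell\}$ and translate by $-\ell$. Put $z_0=n$ in \eqref{poly}, multiply by
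$n!/n^n$ and let $n\to\infty$. This shows that $e^{z_1+\dots+z_d}F_\ell(z)$ is log-concave.
Given $X$, the $Z_i$ are independent Gamma variables with parameters $X_i-\ell_i+1$.
\end{proof}

From now on $X$ is Lorentzian, and
$$
m_i=\lceil\sigma_i\rceil+2,\qquad D=\diag(m_1,\dots,m_d).
$$
Each $X_i$ is discrete log-concave, and hence so are both of its tail sequences. By Chebyshev's inequality, they drop from
$3/4$ to $1/4$ within distance $5m_i$. Therefore
\begin{equation}\label{tail}
\P\{|X_i-b_i|\ge t m_i\}\le Ce^{-ct},\qquad t\ge0.
\end{equation}

\section{{\bf Tools from the Continuous Setting}}

Let $Z$ have a log-concave density $g$ on $\R^d$. We use the following known results.

\smallskip
(A) (Klartag--Lehec \cite{KL}) $\ \sup g\le C^d\det\Cov(Z)^{-1/2}$.

\smallskip
(B) (Letwin \cite{Le}) If $\E Z=0$ and $\Cov(Z)=I$, then
$\Var\langle TZ,Z\rangle\le 8\,\|T\|_{\rm HS}^2$ for every symmetric matrix $T$.

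\smallskip
(C) (cf. \cite{CW}) $\|\psi(Z)\|_8\le C\|\psi(Z)\|_2$ for all polynomials $\psi$ of degree at most 2.

\smallskip
(D) (Cordero-Erausquelin--Fradelizi--Maurey \cite{CFM}) If $g=e^{-V}$ with
$\nabla^2V\succeq\Gamma^{-1}\succ0$, and $\psi$ is a polynomial with $\E\nabla\psi(Z)=0$, then
$\Var\,\psi(Z)\le\frac12\,\E\langle\Gamma\nabla\psi(Z),\nabla\psi(Z)\rangle$.

\smallskip
On the line, $(\sup g)^2\,\Var(Z)$ is at least $1/12$ for every density and at most $1$ for a
log-concave one (cf. \cite{BMM}). Applied to the one-dimensional marginals, this gives
\begin{equation}\label{sub}
\Cov(Z\,|\,E)\succeq\frac{\P(E)^2}{12}\,\Cov(Z)
\end{equation}
for any event $E$ of positive probability, not necessarily determined by $Z$.

\section{{\bf A Discrete Brascamp--Lieb Inequality}}

A continuous log-concave density multiplied by $e^{-\langle Qx,x\rangle/2}$ has covariance at most
$Q^{-1}$. The lattice analogue involves the entrywise exponential of $Q$. Its proof
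pairs $f$ with the reflection of another Lorentzian function, a device also used in \cite{RSW}.

\begin{proposition}\label{BL}
Let $Q$ be a symmetric matrix such that $R=(1-e^{-Q_{ij}})_{i,j}$ is positive definite. For any $\theta\in\R^d$, the
probability measure $\mu$ proportional to $f(x)\,e^{-\langle Qx,x\rangle/2+\langle\theta,x\rangle}$ satisfies
$\Cov(\mu)\preceq R^{-1}$. In particular, if $Q$ is diagonal and positive definite, then
$$
\Cov(\mu)\preceq Q^{-1}+I .
$$
\end{proposition}

\begin{proof}
We may absorb $\theta$ into $f$. Fix $\Gamma\succ R^{-1}$ and define on $\Z^{2d}$
$$
g(x,y)=\exp\Big\{-\frac12\langle Qx,x\rangle-\delta\langle x,y\rangle-\frac{\delta^2}2\langle\Gamma y,y\rangle\Big\},\qquad\delta>0.
$$
At every point, condition \eqref{lor} for $g$ is the positive semi-definiteness of the same matrix
$$
\begin{pmatrix}R&(1-e^{-\delta})I\\(1-e^{-\delta})I&\delta^2\Gamma+O(\delta^4)\end{pmatrix}.
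$$
Its Schur complement is $\delta^2(\Gamma-R^{-1})+O(\delta^3)$, so the condition holds for small $\delta$.
Restrict $g$ to a large box, convolve with $f(x)1_{\{y=0\}}$, and fix $x=0$. By Lemma \ref{L22} and Proposition \ref{P21},
$$
K(y)=e^{-\delta^2\langle\Gamma y,y\rangle/2}\int e^{\delta\langle x,y\rangle}\,d\mu(x)
$$
satisfies \eqref{lor} at $y=0$. The matrix in question is
$\delta^2(\Gamma-\Cov(\mu))+O(\delta^3)$. Let $\delta\to0$ and then $\Gamma\to R^{-1}$.
The last claim follows from $(1-e^{-t})^{-1}\le t^{-1}+1$.
\end{proof}

\section{{\bf Lower Bounds at the Mean}}

For a symmetric matrix $Q$, put
$$
U(Q)=-\log\,\inf_{\theta\in\R^d}\ \E\exp\Big\{-\frac12\langle Q(X-b),X-b\rangle+\langle\theta,X-b\rangle\Big\}.
$$
This function is non-decreasing in $Q$, and $U(Q)\le\frac12\Tr(Q\Sigma)$ by Jensen's inequality.
The point $b$ lies in the relative interior of the convex hull of the support. So the infimum is attained, $U$
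is smooth, and the corresponding reweighted law $\mu_Q$ of $X$ has mean $b$. Along any
smooth path of matrices, with moments taken under $\mu_Q$,
\begin{align}
U'&=\tfrac12\,\Tr\big(Q'\,\Cov(X)\big),\label{U1}\\
U''&\ge\tfrac12\,\Tr\big(Q''\,\Cov(X)\big)-\tfrac14\,\Var\,\langle Q'(X-b),X-b\rangle.\label{U2}
\end{align}
Indeed, there is equality in \eqref{U2} once the projection of the quadratic form on linear functions is subtracted.

\begin{proposition}\label{P51}
If $T=\diag(t_i)$ with $0<t_i\le1$, then
$$
U(T)\le\frac12\log\det\big(I+T(\Sigma+D)\big)+5d .
$$
\end{proposition}

\begin{proof}
Let $R=(\Sigma+D)^{-1}$. Since $R\preceq D^{-1}$, we have $R_{ii}\le1/m_i$ and $|R_{ij}|\le\frac12$.
Put $Q_{ij}=-\log(1-R_{ij})$. Expanding in Hadamard powers of $R$ shows that $Q\succeq0$. Also
$|Q_{ij}-R_{ij}|\le R_{ij}^2$ and $|\Sigma_{ij}|\le m_im_j$, so
$$
2U(Q)\le\Tr(Q\Sigma)\le\Tr(R\Sigma)+\|D^{1/2}RD^{1/2}\|_{\rm HS}^2\le2d .
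$$
Proposition \ref{BL} associates with $Q+uT$, $0\le u\le1$, the matrix
$$
R(u)=R+\diag(\rho_i(u)),\qquad \rho_i(u)=(1-R_{ii})(1-e^{-ut_i}).
$$
Here $ut_i/4\le\rho_i\le t_i$ and $0\le t_i-\rho_i'\le t_i(1/m_i+ut_i)$. Moreover,
$(R(u)^{-1})_{ii}$ is at most $\sigma_i^2+m_i\le m_i^2$ and at most $4/(ut_i)$. Hence
$$
(t_i-\rho_i')\,(R(u)^{-1})_{ii}\le\min\Big\{m_i,\frac4{m_iu}\Big\}+4\le\frac2{\sqrt u}+4 .
$$
By \eqref{U1} and Proposition \ref{BL},
$$
2\,\frac{d}{du}\,U(Q+uT)\le\sum_it_i\,(R(u)^{-1})_{ii}\le\frac d{du}\log\det R(u)+d\Big(\frac2{\sqrt u}+4\Big).
$$
Integrate over $[0,1]$, and use $R(1)\preceq R+T$ and $U(T)\le U(Q+T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We finish with Gurvits' elimination of variables \cite{G}. For a finitely supported log-concave sequence $q$ without internal zeros,
$$
\inf_{t\in\R}\ \sum_jq(j)\,e^{-j^2/2+tj}\le q(0)\sum_je^{-j^2/2}\le3q(0).
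$$
Indeed, if $q(0)>0$, there is $t$ with $q(j)e^{tj}\le q(0)$ for all $j$; otherwise the infimum is zero.
In the definition of $U(I)$, apply this to $j=x_1-b_1$ with $\theta_2,\dots,\theta_d$ fixed, then to
$j=x_2-b_2$ on the slice $x_1=b_1$, and so on. All the sequences which occur are log-concave by Section 2.
We obtain $e^{-U(I)}\le3^df(b)$, and it remains to use Proposition \ref{P51} with $T=I$.
\end{proof}

\section{{\bf Covariance under Conditioning on a Cell}}

Lemma \ref{L23} is useful only when the coordinates have a short range. To achieve this, we
condition on the cell
$$
\kappa=(\kappa_1,\dots,\kappa_d),\qquad\kappa_i=\lfloor(X_i-b_i)/m_i\rfloor .
$$
A single cell typically has exponentially small probability, so it is not clear that the
covariance survives. We reveal $\kappa$ gradually and follow the covariance, in the spirit of
Eldan's stochastic localization \cite{E}.

\begin{proposition}\label{P61}
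$\E\log\det\big(\Cov(X\,|\,\kappa)+D\big)\ge\log\det(\Sigma+D)-Cd$.
\end{proposition}

For positive definite $B,B'$ and symmetric $P$, write $\|P\|_B=\|B^{-1/2}PB^{-1/2}\|_{\rm HS}$ and
$$
L(B',B)=\Tr\big(B^{-1}(B'-B)\big)-\log\det(B^{-1}B')\ge0 .
$$

\begin{lemma}\label{L62}
Let $B,B'\succeq D$ and $B'\succeq\lambda B$, where $0<\lambda\le\frac12$. If $B'-B=P+V$ with $V$ diagonal, then
$$
L(B',B)\le C\log(1/\lambda)\,\|P\|_B^2+C\,\|V\|_D^2 .
$$
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be the eigenvalues of $B^{-1}B'$, and let $n(u)$ count those less than $u$. We claim that
$$
n(u)\le16\,\|P\|_B^2+16u^2\,\|V\|_D^2,\qquad 0<u\le\tfrac12 .
$$
As quadratic forms, $B'<uB$ on a subspace of dimension $n(u)$. We also have $P\ge-\frac14B$ on a subspace of
codimension at most $16\|P\|_B^2$, and $V\ge-\frac1{4u}D$ on a subspace of codimension at most $16u^2\|V\|_D^2$.
On a non-zero vector common to all three we would have $D\le B'<uB$, and hence $B'=B+P+V>\frac12B$.
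This is impossible, which proves the claim. Now
$$
L(B',B)=\sum_j(u_j-1-\log u_j)\le\sum_j(u_j-1)^2+n(1/2)\log2+\int_\lambda^{1/2}\frac{n(u)}u\,du ,
$$
and $\sum_j(u_j-1)^2=\|P+V\|_B^2\le2\|P\|_B^2+2\|V\|_D^2$, since $B\succeq D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P61}]
Take $r_0$ with $|\kappa_i|\le r_0$ a.s. for all $i$. In rounds $r=r_0,r_0-1,\dots,1$, ask for each $i$
whether $\kappa_i=r$, and then whether $\kappa_i=-r$. At the end $\kappa$ is known.
During round $r$, the conditional law of $X$ is the normalized restriction of $f$ to a box whose $i$-th side
contains at most $3rm_i$ integers. In particular, it is Lorentzian.

Consider one question, and condition on all earlier answers. Let $q$ be the smaller of the probabilities of
the two answers; we may assume $q>0$. Let $E$ be the event describing the actual answer, and put
$$
B=\Cov(X)+D,\qquad B'=\Cov(X\,|\,E)+D,\qquad v=\E(X\,|\,E)-\E X .
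$$
Let $Z$ be the log-concave vector of Lemma \ref{L23}, with $\ell$ the lower corner of the box. Then
$$
B'-B=P+V,\qquad P=\Cov(Z\,|\,E)-\Cov(Z),\qquad V=-\diag(v_i),
$$
and $\Cov(Z)\preceq3rB$, $\ \Cov(Z\,|\,E)\preceq3rB'$. By \eqref{sub}, and since $B'\succeq D$, we have
$B'\succeq\lambda B$ with $\lambda=c\,\P(E)^2/r$.

Put $\bar Z=B^{-1/2}(Z-\E Z)$. By (B) and (C), for unit vectors $a$ and symmetric $T$ with $\|T\|_{\rm HS}=1$,
$$
\|\langle a,\bar Z\rangle\|_8\le C\sqrt r,\qquad
\big\|\langle T\bar Z,\bar Z\rangle-\E\langle T\bar Z,\bar Z\rangle\big\|_8\le Cr .
$$
For a centered random variable $\xi$, H\"older's inequality on the less likely answer gives
$|\E(\xi\,|\,E)|\le\beta\|\xi\|_8$ with $\beta=q^{7/8}/\P(E)$. Taking suprema over $a$ and $T$,
$$
|B^{-1/2}v|^2\le Cr\beta^2,\qquad\|P\|_B\le Cr(\beta+\beta^2).
$$
For the less likely answer $\beta=q^{-1/8}$, and for the other one $\beta\le2q^{7/8}$.
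Averaging over the answer, we get $\E\,\Tr(B^{-1}(B'-B))=-\E|B^{-1/2}v|^2\ge-Crq^{3/4}$.
Together with Lemma \ref{L62}, this yields
$$
\E\log\det B'\ge\log\det B-Cr^3q^{1/4}-C\sum_{j=1}^d\frac{\E v_j^2}{m_j^2}.
$$

Now take full expectations and sum over all questions. For a question about $\kappa_i$ in round $r$,
Jensen's inequality and \eqref{tail} give $\E q^{1/4}\le\P\{|\kappa_i|=r\}^{1/4}\le Ce^{-cr}$.
These terms contribute at most $Cd$. For fixed $j$, the variables $v_j$ are the increments of a martingale of conditional expectations of $X_j$.
So their second moments add up to at most $\sigma_j^2\le m_j^2$, and the remaining terms also contribute at most $Cd$.
\end{proof}

\section{{\bf Upper Bounds after Smoothing}}

For a positive diagonal matrix $S$, denote by $\rho_S$ the density of $X+S^{1/2}G$, where $G$ is an independent
standard normal vector.

\begin{proposition}\label{P71}
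For all $y\in\R^d$,
$$
\rho_{64D}(y)\le C^d\det(\Sigma+D)^{-1/2}\prod_{i=1}^d\Big(1+\frac{|y_i-b_i|}{m_i}\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
{\it Step 1: a good cell.} Write $p(k)=\P\{\kappa=k\}$ and $B_k=\Cov(X\,|\,\kappa=k)+D$. The three random variables
$$
-\log p(\kappa),\qquad\sum_i|\kappa_i|,\qquad L(B_\kappa,\Sigma+D)
$$
are non-negative and have means at most $Cd$. For the first two this follows from \eqref{tail}, and for the third from
Proposition \ref{P61} and $\E B_\kappa\preceq\Sigma+D$. Hence there is $k$ with
$$
p(k)\ge e^{-Cd},\qquad\sum_i|k_i|\le Cd,\qquad\det B_k\ge e^{-Cd}\det(\Sigma+D).
$$
Let $\ell^0\in\Z^d$ be the lower corner of this cell.

{\it Step 2: Gamma noise.} We show that
\begin{equation}\label{Fl}
\max F_\ell\le C^d\det(\Sigma+D)^{-1/2}\qquad\text{whenever }\ell_i\le\ell_i^0-m_i\text{ for all }i .
\end{equation}
Let $g$ be the density of Lemma \ref{L23} for the law of $X$ given $\kappa=k$, with the same $\ell$.
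Its covariance is at least $B_k$, so $\max g\le C^d\det(\Sigma+D)^{-1/2}$ by (A). Also $F_\ell\ge p(k)g$.
If $z^*$ maximizes $F_\ell$, then $\sqrt{F_\ell(z^*)F_\ell(z)}\le F_\ell(\frac{z+z^*}2)$. Integrating in $z$,
$$
2^d\ge\sqrt{F_\ell(z^*)}\int\sqrt{F_\ell}\ge\sqrt{F_\ell(z^*)\,p(k)}\int\sqrt g\ge\sqrt{\frac{F_\ell(z^*)\,p(k)}{\max g}},
$$
which gives \eqref{Fl}.

{\it Step 3: Gaussian noise.} From $n!\le e\sqrt{n+1}\,(n/e)^n$ and $n\log(n/z)-n+z\le(n-z)^2/z$ we get
$$
\pi(n;z)\ge c\,z^{-1/2}e^{-2(n-z)^2/z},\qquad n\ge0,\ z\ge1 .
$$
Fix a coordinate and drop its index. Put $a=64m$ and, for $j\ge1$,
$$
\ell_j=\lfloor\min(y,\ell^0)-8ja\rfloor,\qquad z_j=y-\ell_j\in\big[\,8ja,\ 8ja+|y-\ell^0|+1\,\big].
$$
Given $x\in\Z$, let $j$ be the least index with $x\ge\ell_j$. Then $|x-y|\ge8(j-1)a$, and
$\pi(x-\ell_j;z_j)\ge cz_j^{-1/2}e^{-(x-y)^2/4a}$. Therefore, for all $x\in\Z$,
$$
\frac1{\sqrt{2\pi a}}\,e^{-(x-y)^2/2a}\le\sum_{j\ge1}c_j\,\pi(x-\ell_j;z_j),\qquad c_j=C\sqrt{z_j/a}\ e^{-(j-1)^2}.
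$$
Here
$$
\sum_jc_j\le C\Big(1+\frac{|y-\ell^0|}m\Big)^{1/2}\le C\,(2+|k|)\Big(1+\frac{|y-b|}m\Big)^{1/2}.
$$
Multiply these bounds over the coordinates, sum against $f$, and apply \eqref{Fl} to each term.
Since $\prod_i(2+|k_i|)\le C^d$, the proposition follows.
\end{proof}

\section{{\bf Removal of the Noise. Proof of Theorem \ref{T1}}}

We let the noise vary geometrically: $S_\tau=64D^\tau$ for $\tau\ge0$. Denoting by $h$ the differential entropy, put
$$
\varphi_1(\tau)=h(\rho_{S_\tau}),\qquad\varphi_2(\tau)=U(S_\tau^{-1})+\frac12\log\det S_\tau .
$$
The following lemma is a lattice relative of the (B)-theorem of \cite{CFM}.

\begin{lemma}\label{L81}
For $\varphi=\varphi_1$ and $\varphi=\varphi_2$, the function $\varphi(\tau)+C\sum_im_i^{-\tau/3}$ is convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $S=S_\tau=\diag(s_i)$ and $W=\diag(w_i)$ with $w_i=\log m_i$, so that $S'=WS$. It suffices to show that
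$\varphi''\ge-C\sum_iw_i^2s_i^{-1/3}$.

Let $u=\log\rho_S$. The heat equation and integration by parts give the standard identities
$$
\frac{\partial h(\rho_S)}{\partial s_i}=-\frac12\int(\partial_{ii}u)\,\rho_S,\qquad
\frac{\partial^2h(\rho_S)}{\partial s_i\,\partial s_j}=-\frac12\int(\partial_{ij}u)^2\rho_S .
$$
In terms of $J=-S^{1/2}(\nabla^2u)S^{1/2}$, they yield
$$
\varphi_1''=\frac12\int\Tr\big(WJW(I-J)\big)\,\rho_S .
$$
At a point $y$ we have $I-J=S^{-1/2}\,\Cov(X\,|\,X+S^{1/2}G=y)\,S^{-1/2}$. By Proposition \ref{BL},
$0\preceq I-J\preceq I+S^{-1}$. Thus $J\succeq-S^{-1}$, and the trace is at least
$-\Tr(W^2S^{-1}(I-J))\ge-2\sum_iw_i^2/s_i$. This settles the case of $\varphi_1$.

For $\varphi_2$, let $X$ have the law $\mu_{S^{-1}}$ and put $\xi=S^{-1/2}(X-b)$. Then $\E\xi=0$, and $\E\xi_i^2\le2$ by Proposition \ref{BL}.
Since $\log\det S_\tau$ is affine in $\tau$, \eqref{U2} gives
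\begin{equation}\label{f2}
\varphi_2''\ge\frac12\sum_iw_i^2\,\E\xi_i^2-\frac14\Var\langle W\xi,\xi\rangle .
\end{equation}
Let $\zeta=\xi+\Delta^{1/2}G$, where $\Delta=\diag(\delta_i)$ and $\delta_i=s_i^{-1/3}\le\frac14$. Proposition \ref{BL}, applied with
$Q=\diag((1+1/\delta_i)/s_i)$, shows that $\Cov(\xi\,|\,\zeta)\preceq\diag\big(\frac{\delta_i}{1+\delta_i}+\frac1{s_i}\big)$.
So the density $e^{-V}$ of $\zeta$ satisfies
$$
\nabla^2V=\Delta^{-1}-\Delta^{-1}\Cov(\xi\,|\,\zeta)\,\Delta^{-1}\succeq\diag\Big(\frac1{1+\delta_i}-\delta_i\Big)\succeq(I+4\Delta)^{-1}.
$$
The conditional expectation of $\langle W\zeta,\zeta\rangle$ given $\xi$ is $\langle W\xi,\xi\rangle$ plus a constant, and $\E\zeta=0$.
Hence, by (D),
$$
\Var\langle W\xi,\xi\rangle\le\Var\langle W\zeta,\zeta\rangle\le2\sum_iw_i^2(1+4\delta_i)(\E\xi_i^2+\delta_i).
$$
Inserting this in \eqref{f2}, we get $\varphi_2''\ge-C\sum_iw_i^2\delta_i$.
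\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\Lambda=\frac12\log\det(I+\Sigma)$. Condition \eqref{hyp} implies
$D\preceq S_{1+\ep}\preceq C(I+\Sigma)$. Thus \eqref{up} gives $H(X)\le\Lambda+Cd$, and
Theorem \ref{T2} gives $-\log f(b)\le\Lambda+Cd$ when $b\in\Z^d$.

For the opposite bounds, we claim that both functions $\varphi=\varphi_1,\varphi_2$ satisfy
\begin{equation}\label{win}
\varphi(1)\ge\Lambda-Cd,\qquad\varphi(1+\ep)\le\Lambda+Cd .
\end{equation}
For $\varphi_1$, the first inequality follows by integrating the logarithm of the bound in Proposition \ref{P71} against
$\rho_{64D}$, whose $i$-th coordinate has mean $b_i$ and variance at most $Cm_i^2$.
For $\varphi_2$, the choice $\theta=0$ gives $\varphi_2(1)\ge-\log\rho_{64D}(b)-\frac d2\log2\pi$, and Proposition \ref{P71} applies again.
The second inequality follows for $\varphi_1$ from the comparison with the normal law, and for $\varphi_2$ from
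Proposition \ref{P51} with $T=S_{1+\ep}^{-1}$.

By Lemma \ref{L81}, $(1+\ep)\,\varphi(1)\le\ep\,\varphi(0)+\varphi(1+\ep)+Cd$. With \eqref{win}, this gives
$\varphi(0)\ge\Lambda-Cd/\ep$. Finally, $\varphi_1(0)\le H(X)+h(8G)\le H(X)+Cd$. If $b\in\Z^d$, then
$e^{-U(Q)}\ge f(b)$ for every $Q$, so $\varphi_2(0)\le-\log f(b)+Cd$.
\end{proof}

\section{{\bf Arbitrary Covariance. Proof of Theorem \ref{T3} and Corollary \ref{C4}}}

Here we use log-concavity in one variable at a time, as in the capacity bounds of \cite{G}, \cite{BLP}, \cite{LY}.
Call a positive density $\rho$ on $\R^n$ with everywhere finite Laplace transform {\it admissible} if, for all $k$,
all $y_1,\dots,y_{k-1}$ and all $\theta\in\R^{n-k}$, the function
\begin{equation}\label{adm}
y_k\mapsto\int\rho(y)\,e^{\theta_1y_{k+1}+\dots+\theta_{n-k}y_n}\,dy_{k+1}\dots dy_n
\end{equation}
lies between $\psi$ and $4\psi$ for some log-concave $\psi$. Conditioning on the first coordinate preserves this property.

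\begin{lemma}\label{L91}
The density of $X+G$ is admissible.
\end{lemma}

\begin{proof}
By Section 2, the function \eqref{adm} has the form $\sum_jq(j)e^{-(y-j)^2/2}$ with a log-concave sequence $q$.
Extend $\log q$ linearly between the integers, and put $\psi_0(y)=\max_{x\in\R}q(x)e^{-(y-x)^2/2}$.
This function is log-concave. If the maximum is attained at $x^*$, the $j$-th term of the sum is at most
$\psi_0(y)e^{-(j-x^*)^2/2}$, and one of the terms with $|j-x^*|<1$ is at least $e^{-1/8}\psi_0(y)$.
So the sum lies between $e^{-1/8}\psi_0$ and $3\psi_0$.
\end{proof}

For independent $Y,Y'$ with density $\rho$, consider the symmetric convex body
$$
K(\rho)=\big\{\theta:\ \E\,e^{\langle\theta,Y-Y'\rangle}\le e\big\}.
$$

\begin{proposition}\label{P92}
If $\rho$ is admissible on $\R^n$, then $h(\rho)\ge-\log\vol\,K(\rho)-Cn^2$.
\end{proposition}

\begin{proof}
Let $p$ be the density of $Y_1$, let $m=\sup p$, and let $\rho_y$ be the conditional density of the other coordinates given $Y_1=y$.
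Put $\delta=\delta(y)=\min(\P\{Y_1\le y\},\P\{Y_1\ge y\})$. We show that
\begin{equation}\label{step}
\vol\,K(\rho)\ge(c\,\delta^2)^n\,m\ \vol\,K(\rho_y),
\end{equation}
where the last volume is $1$ if $n=1$. Since $p$ is within a factor 4 of a log-concave function, there is $y_0$ such that
$p(s)\le Cm\,e^{-cm|s-y_0|}$ for all $s$. In particular, $m|y-y_0|\le C/\delta$.

Denote by $F(s,\theta)$ the function \eqref{adm} for $k=1$, and fix $\theta\in K(\rho_y)$. By admissibility there are
real numbers $a$ and $t$ such that
\begin{equation}\label{tan}
F(s,\pm\theta)\le4F(y,\pm\theta)\,e^{-(a\pm t)(s-y)},\qquad s\in\R .
\end{equation}
We have $F(s,\theta)F(s,-\theta)\ge p(s)^2$ for all $s$, and $F(y,\theta)F(y,-\theta)\le e\,p(y)^2$.
Multiplying the two inequalities \eqref{tan}, we get $p(s)\le7m\,e^{-a(s-y)}$. Integration over a half-line with endpoint $y$
gives $|a|\le7m/\delta$.

Let $\eta=c_0\delta^2$ and $|u|\le c_0m$, where $c_0$ is a small absolute constant, and put $\Theta=(\eta t+u,\eta\theta)\in\R^n$.
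By H\"older's inequality, $F(s,\pm\eta\theta)\le p(s)^{1-\eta}F(s,\pm\theta)^\eta$. Together with \eqref{tan}, this gives
\begin{align*}
e^{\mp(\eta t+u)y}\ \E\,e^{\pm\langle\Theta,Y\rangle}
&\le\big(4F(y,\pm\theta)\big)^\eta\int p(s)^{1-\eta}\,e^{(\pm u-\eta a)(s-y)}\,ds\\
&\le C\,\big(F(y,\pm\theta)/m\big)^\eta\,e^{(\pm u-\eta a)(y_0-y)} .
\end{align*}
Multiply the two bounds and note that $\eta\,|a|\,|y-y_0|\le C$. We get $\E\,e^{\langle\Theta,Y-Y'\rangle}\le C$.
By Jensen's inequality, $c\,\Theta\in K(\rho)$, and \eqref{step} follows from Fubini's theorem.

Finally, $h(\rho)=h(p)+\E\,h(\rho_{Y_1})$, where $h(p)\ge-\log m$. As $\delta(Y_1)$ is uniform on $(0,\frac12)$,
the factor $(c\delta^2)^n$ in \eqref{step} costs at most $Cn$ on average. Induction on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\rho$ be the density of $Y=X+G$, so that $h(\rho)\le H(X)+Cd$. For $\theta\in K(\rho)$,
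$$
1+\langle(I+\Sigma)\theta,\theta\rangle\le\E\cosh\langle\theta,Y-Y'\rangle\le e .
$$
Hence $\vol\,K(\rho)\le C^d\det(I+\Sigma)^{-1/2}$. Now apply Lemma \ref{L91} and Proposition \ref{P92}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The sum $S_n$ is Lorentzian with covariance $\sum_k\Sigma_k$. By Theorem \ref{T1}, or by \eqref{up} and Theorem \ref{T3} in the non-diagonal case,
$N$ is comparable with $\det(I+\Cov)^{1/d}$ for $S_n$ and for each summand. The first claim follows from Minkowski's
determinant inequality and $\Sigma_k\succeq\frac{\sigma^2}{1+\sigma^2}(I+\Sigma_k)$. For the second, note that
$t\mapsto\det(I+t\Sigma)^{1/d}$ is subadditive on $[0,\infty)$, since its ratio to $t$ is non-increasing.
\end{proof}

\section{{\bf Remarks and Examples}}

{\bf The continuous limit.} Let $V$ be smooth with a positive definite Hessian near a cube, and let $Z$ have a density proportional to
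$e^{-V}$ on this cube. For $g(x)=e^{-V(x/n)}$,
$$
1-\frac{g(x)\,g(x+e_i+e_j)}{g(x+e_i)\,g(x+e_j)}=\frac1{n^2}\,\partial_{ij}V(x/n)+O(n^{-3}).
$$
By Lemma \ref{L22}, for large $n$ the restriction of $g$ to the dilated cube defines a Lorentzian vector $X$.
Here $\Sigma/n^2\to\Cov(Z)$ and $H(X)-d\log n\to h(Z)$, and \eqref{hyp} eventually holds with $\ep=\frac12$.
Theorem \ref{T1} thus gives $h(Z)\ge\frac12\log\det\Cov(Z)-Cd$. By approximation this extends to all log-concave densities,
and it is the entropic form of the slicing theorem \cite{BM}.

\medskip
{\bf The largest atom.} On $\Z^2$, put
$$
f(-a_1,-a_2)=\frac1n\,2^{-k}\binom k{a_1},\qquad a_1,a_2\ge0,\quad k=a_1+a_2<n .
$$
For $k\ge2$, the matrix \eqref{lor} is a positive multiple of $(a_i\delta_{ij}-a_ia_j/k)\succeq0$, and for $k\le1$ it is clearly positive semi-definite.
The truncation at $k<n$ only lowers the $(0,0)$ entry of $(f(x+e_i+e_j))$ or removes its zeroth row and column. So $f$ is Lorentzian.
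The eigenvalues of $\Sigma$ are $(n^2-1)/24$ and $(n-1)/4$, while $M(X)=1/n$. Hence
$M(X)\sqrt{\det(I+\Sigma)}$ is of order $\sqrt n$. In this example the smallest eigenvalue of $\Sigma$ is of order $\sigma_i$,
which corresponds to the excluded endpoint $\ep=0$ of \eqref{hyp}.

\medskip
{\bf Coefficients of Lorentzian polynomials.} Let $f$ be a Lorentzian function on $\Z_+^d$, and let $y$ be a lattice point in the relative
interior of the convex hull of its support. Gurvits' capacity is
$$
{\rm Cap}_y(f)=\inf_\theta\sum_xf(x)\,e^{\langle\theta,x-y\rangle}.
$$
The optimal tilt defines a Lorentzian vector $X$ with mean $y$, and $f(y)={\rm Cap}_y(f)\,\P\{X=y\}$.
It is shown in \cite{BLP} that $\P\{X=y\}\ge\prod_i(e(y_i+1))^{-1}$. A non-negative log-concave variable satisfies
$\sigma_i\le C(1+y_i)$, so Theorem \ref{T2} and Hadamard's inequality recover this bound up to a factor $C^d$.
The new bound involves neither $y$ nor the degree, and it takes correlations into account. If the tilt satisfies \eqref{hyp}, Theorem \ref{T1} gives
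$$
f(y)=e^{O(d/\ep)}\ \frac{{\rm Cap}_y(f)}{\sqrt{\det(I+\Sigma)}} .
$$
This is a Gaussian formula of the kind proposed by Barvinok and Hartigan \cite{BHa}, now valid up to a simply exponential factor
for all such coefficients of all Lorentzian polynomials.

\end{document}
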